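\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{The residue of a 1-form on an isolated complete intersection
singularity as an integral over the link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The quadratic forms of Ebeling and Gusein-Zade come from a sum over the zeros
of a 1-form on a smoothing of an isolated complete intersection singularity.
We give a short proof of their theorem that this sum extends holomorphically
across the bifurcation diagram. Stokes' formula turns the sum into an integral
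over the link, where nothing degenerates.
\end{abstract}

\section*{Introduction}

Let $g:(\CC^n,0)\to(\CC^n,0)$ be a finite holomorphic map germ and let
$\varphi\in\calO_{\CC^n,0}$. The sum of the values of $\varphi/{\rm Jac}_g$
over the preimage of a regular value $\eps$ extends to a holomorphic function
of $\eps$ near the origin \cite[\S 5]{AGV}. Its value $R(\varphi)$ at $\eps=0$
gives the pairing $R(\varphi\psi)$ on the local algebra of $g$. For real $g$
the signature of this pairing is the local degree, by the theorem of
D.~Eisenbud, H.~Levine and G.~Khimshiashvili \cite{EL,Kh}.

Related pairings were defined by means of residues for 1-forms on singular
curves by J.~Montaldi and D.~van~Straten \cite{MvS} (cf.\ also \cite{dG}), and
on complete intersection surfaces by O.~Klehn \cite{Kl}. W.~Ebeling and
S.~M.~Gusein-Zade \cite{EG2}, building on \cite{EG1}, treated an isolated
complete intersection singularity (ICIS) of any positive dimension. They take
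a similar sum over the zeros of a deformed 1-form on a smoothing of the ICIS.
Their main theorem \cite[Theorem~1]{EG2} says that this sum extends
holomorphically to all values of the deformation parameters.

Their proof is the only one in this generality that we know of. It enlarges
the deformation so that it contains a versal one, discards a set of parameters
of codimension two, and divides the remaining degenerations into two types.
For a degenerate zero on a smooth fibre it quotes the classical result above.
For a fibre with a point of type $A_1$ it computes the asymptotics of the
summands.

Here we show that no degeneration has to be examined. The sum equals an
integral over the boundary of the fibre, and this integral is a smooth function
of the parameters whether or not the interior of the fibre is singular. A
smooth function which is holomorphic on a dense open set is holomorphic, and
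the theorem follows. The argument uses only calculus on manifolds and the mean
value property. It needs no versal deformation, no description of the
bifurcation diagram and no extension theorem, and it proves the classical case
along with the others. It also expresses the quadratic forms of \cite{EG2} in
terms of the singular variety itself.

The tool is classical. The form $K(X)$ of Section~1 is the
Cauchy--Fantappi\`e kernel of J.~Leray \cite{Le}, which generalizes that of
Bochner and Martinelli. Proposition~\ref{Prop1} is a version with boundary of
the residue theorem for a section of a vector bundle \cite[Chapter~5]{GH};
see \cite[\S 3]{VY} for domains in $\CC^n$ and \cite[\S 2]{CL} for manifolds,
including the case of the cotangent bundle. We prove it in full. Boundary
integrals are also a standard way to obtain the continuity of residues on a
fixed smooth space \cite[\S 5.1]{GH}. Our contribution is the observation that
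this method still works when the space itself becomes singular, and that it
gives the theorem of \cite{EG2}.

\section{Jacobians of a 1-form and a boundary integral}

Consider a complex manifold of dimension $m\ge1$ with a holomorphic volume form
$\sigma$ and a holomorphic 1-form $\omega$. In local coordinates
$y^1,\dots,y^m$ write
$$
dy=dy^1\wedge\dots\wedge dy^m,\quad \sigma=s\,dy,\quad
\omega=\sum_{j=1}^m a_j\,dy^j,\quad
J=\det\Bigl(\frac{\partial a_i}{\partial y^j}\Bigr).
$$
A zero $P$ of $\omega$ is \emph{non-degenerate} if $J(P)\ne0$. Following
\cite{EG2}, put
$$
\widetilde J(P)=J(P)/s(P)^2.
$$
A change of coordinates multiplies $J(P)$ and $s(P)^2$ by the same factor, the
square of its Jacobian, so this number is well defined.

For a $C^\infty$ vector field $X=\sum X^j\,\partial/\partial y^j$ of type
$(1,0)$, define the $(2m-1)$-form
\begin{equation}\label{K}
K(X)=c_m\,s^2\,\det(X,dX,\dots,dX)\wedge dy,\qquad
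c_m=\frac{(-1)^{m(m-1)/2}}{(2\pi\sqrt{-1})^m},
\end{equation}
where
$$
\det(X,dX,\dots,dX)=\sum_{\tau\in S_m}{\rm sgn}(\tau)\,
X^{\tau(1)}\,dX^{\tau(2)}\wedge\dots\wedge dX^{\tau(m)}.
$$
We shall repeatedly use that $dh\wedge dy=0$ for a holomorphic function $h$.

The form $K(X)$ does not depend on the coordinates. Indeed, a change of
coordinates with Jacobian matrix $C$ replaces $X$ by $CX$, $dy$ by
$\det C\,dy$, and $s$ by $s/\det C$. The terms containing $dC$ are killed by
$dy$. Hence the determinant in (\ref{K}) acquires the factor $\det C$, and all
the factors cancel. In the same way, for a holomorphic function $\varphi$ one
gets
\begin{equation}\label{dK}
d\bigl(\varphi K(X)\bigr)=
m!\,c_m\,\varphi\,s^2\,dX^1\wedge\dots\wedge dX^m\wedge dy.
\end{equation}

\begin{proposition}\label{Prop1}
Let $N$ be a compact region with smooth boundary in the manifold. Suppose that
the zeros $P_1,\dots,P_\nu$ of $\omega$ in $N$ are non-degenerate and do not
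lie on $\partial N$. Let $X$ be a $C^\infty$ vector field of type $(1,0)$ near
$\partial N$ with $\omega(X)=1$. Then, for every function $\varphi$
holomorphic near $N$,
$$
\sum_{i=1}^\nu\frac{\varphi(P_i)}{\widetilde J(P_i)}
=\int_{\partial N}\varphi\,K(X).
$$
\end{proposition}

\begin{proof}
Fix a chart $y$ at each $P_i$. The coefficients $a=(a_1,\dots,a_m)$ of $\omega$
also form a system of coordinates near $P_i$. Let $D_i=\{|a|\le r\}$, with $r$
so small that these balls are disjoint and lie in the interior of $N$.

In any chart, away from the zeros, the components $X^j=\bar a_j/|a|^2$ give a
solution of $\omega(X)=1$. Convex combinations of solutions are solutions. So a
partition of unity gives a solution $X$ on $N\setminus\{P_1,\dots,P_\nu\}$
which is the given field near $\partial N$ and has the components
$\bar a_j/|a|^2$ on each $D_i\setminus\{P_i\}$.

Differentiating $\sum a_jX^j=1$ we get $\sum a_j\,dX^j\wedge dy=0$. At a point
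where $a_l\neq0$, multiply this by all the $dX^j$ with $j\ne l$. The result is
$dX^1\wedge\dots\wedge dX^m\wedge dy=0$. By (\ref{dK}) the form $\varphi K(X)$
is closed, and Stokes' formula gives
$$
\int_{\partial N}\varphi K(X)=\sum_{i=1}^\nu\int_{\partial D_i}\varphi K(X).
$$

Along $\partial D_i$ the field $X$ coincides with the field $Y$ with components
$Y^j=\bar a_j/r^2$, which is smooth on the whole of $D_i$. Thus $K(X)$ and
$K(Y)$ have the same restriction to $\partial D_i$. Apply Stokes' formula and
(\ref{dK}) to $Y$. Since $da:=da_1\wedge\dots\wedge da_m=J\,dy$, we obtain
$$
\int_{\partial D_i}\varphi K(X)
=\frac{m!\,c_m}{r^{2m}}\int_{D_i}\frac{\varphi s^2}{J}\,d\bar a\wedge da
=\frac{m!}{\pi^mr^{2m}}\int_{|a|\le r}\frac{\varphi s^2}{J}\,dv,
$$
where $dv$ is the Euclidean volume element in the coordinates $a$. This is the
mean value of the holomorphic function $\varphi s^2/J$ over a ball. It equals
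the value at the centre, which is $\varphi(P_i)/\widetilde J(P_i)$.
\end{proof}

\section{Extension across the bifurcation diagram}

Let $f=(f_1,\dots,f_k):(\CC^n,0)\to(\CC^k,0)$ define an ICIS $V=f^{-1}(0)$ of
dimension $m=n-k\ge1$. Let $\omega$ be a germ of a holomorphic 1-form on
$(\CC^n,0)$ whose restriction to $V\setminus\{0\}$ has no zeros. Consider
arbitrary holomorphic deformations $f_\eps=(f_{1\eps},\dots,f_{k\eps})$ of $f$
and $\omega_\eps$ of $\omega$, with $\eps\in(\CC^M,0)$. Let $\varphi$ be a germ
of a holomorphic function of $x\in(\CC^n,0)$. We allow it to depend
holomorphically on $\eps$ too.

Denote by $G=G(x,\eps)$ the $(k+1)\times n$ matrix whose rows are the
coefficients of $df_{1\eps},\dots,df_{k\eps},\omega_\eps$. Choose a small
closed ball $B\subset\CC^n$ centred at the origin such that all the germs are
defined near $B\times\{0\}$, the matrix $G(x,0)$ has rank $k+1$ on
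$(V\cap B)\setminus\{0\}$, and the sphere $S=\partial B$ is transversal to $V$.
(The last condition holds for almost all radii by Sard's theorem.) Put
$$
V_\eps=f_\eps^{-1}(0)\cap B,\qquad L_\eps=f_\eps^{-1}(0)\cap S.
$$
Since $S$ is compact, for all $\eps$ in a small open ball $U\subset\CC^M$
around the origin and at all points of $L_\eps$,
\begin{equation}\label{link}
\text{$G$ has rank $k+1$ and $f_\eps|_S:S\to\CC^k$ is a submersion.}
\end{equation}
We orient the link $L_\eps$ as the boundary of $V_\eps$.

Where $df_\eps$ has rank $k$, the fibre $f_\eps^{-1}(0)$ carries the volume
form $\sigma_\eps$ determined by
$$
df_{1\eps}\wedge\dots\wedge df_{k\eps}\wedge\sigma_\eps
=dx_1\wedge\dots\wedge dx_n.
$$
Explicitly, where a $(k\times k)$-minor $\Delta(x,\eps)$ of the Jacobian matrix
of $f_\eps$ is non-zero, the $m$ variables $x_j$ corresponding to the other
columns are coordinates on the fibre, and in them $s=\pm1/\Delta$. We write
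$\widetilde J_\eps$ and $K_\eps$ for the objects of Section~1 formed on the
fibre with $\sigma_\eps$ and $\omega_\eps$.

The \emph{bifurcation diagram} $\Sigma\subset U$ consists of those $\eps$ for
which $V_\eps$ contains a critical point of $f_\eps$ or a degenerate zero of
$\omega_\eps|_{V_\eps}$. It is closed because $B$ is compact. As in
\cite{EG2}, the deformation is assumed to be such that a generic $\eps$ lies
outside $\Sigma$. We use only that $U\setminus\Sigma$ is dense in $U$. For
$\eps\notin\Sigma$ let $P_1,\dots,P_\nu$ be the zeros of
$\omega_\eps|_{V_\eps}$ and put
$$
R_\varphi(\eps)=\sum_{i=1}^\nu\frac{\varphi(P_i)}{\widetilde J_\eps(P_i)}.
$$
By (\ref{link}) no zero lies on $S$, and by the implicit function theorem the
zeros locally depend holomorphically on $\eps$. So $R_\varphi$ is holomorphic
on $U\setminus\Sigma$. Its germ does not depend on $B$, since the zeros tend to
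the origin as $\eps\to0$.

Finally, where $G$ has rank $k+1$, let $X_\eps(x)\in\CC^n$ be the shortest
vector with $df_\eps(X_\eps)=0$ and $\omega_\eps(X_\eps)=1$, that is,
$$
X_\eps(x)=G^*(GG^*)^{-1}(0,\dots,0,1)^T,
$$
with $G^*$ the conjugate transpose of $G$. This field is tangent to the fibres
and is $C^\infty$ in $(x,\eps)$. By (\ref{link}) it is defined near $L_\eps$
for every $\eps\in U$, including the points of $\Sigma$.

\begin{theorem}\label{Thm1}
The function $R_\varphi$ extends holomorphically from $U\setminus\Sigma$ to
$U$. The extension is
$$
I(\eps)=\int_{L_\eps}\varphi\,K_\eps(X_\eps).
$$
\end{theorem}

\begin{proof}
By (\ref{link}) the set $\{(x,\eps)\in S\times U: f_\eps(x)=0\}$ is a manifold,
and its projection to $U$ is a proper submersion. It is therefore a locally
trivial smooth fibration with the compact fibres $L_\eps$. The integrand is
$C^\infty$ in $(x,\eps)$: locally it is given by (\ref{K}), where
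$s^2=1/\Delta^2$ and the $X^j$ are $m$ of the components of $X_\eps$. Hence $I$
is a $C^\infty$ function on $U$.

For $\eps\notin\Sigma$, Proposition~\ref{Prop1} with $N=V_\eps$ gives
$I(\eps)=R_\varphi(\eps)$. Thus the continuous functions
$\partial I/\partial\bar\eps_j$ vanish on the dense set $U\setminus\Sigma$.
They vanish everywhere, and $I$ is holomorphic.
\end{proof}

\begin{remark}
The case $k=0$, $\omega_\eps=\sum(g_j-\eps_j)\,dx_j$ is the classical statement
recalled in the Introduction. The condition $m\ge1$, which is implicit in
\cite{EG2}, cannot be dropped: for $n=k=1$, $f_\eps=x^2-\eps$ and $\varphi=1$
one has $\widetilde J_\eps=\Delta^2=4\eps$ at both points of the fibre, and the
sum is $1/(2\eps)$.
\end{remark}

\begin{example}
For a curve one has
$2\pi\sqrt{-1}\,K_\eps(X_\eps)=\sigma_\eps^{\otimes2}/\omega_\eps$, and
Proposition~\ref{Prop1} is Cauchy's residue theorem. Let $f_\eps=x_1x_2-\eps$
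and $\omega_\eps=dx_1+dx_2$. On the fibre,
$$
\frac{\sigma_\eps^{\otimes2}}{\omega_\eps}
=\frac{dx_1}{x_1^2-\eps}=\frac{dx_2}{x_2^2-\eps}.
$$
The two residues $\pm1/(2\sqrt\eps)$ are unbounded as $\eps\to0$. The link
consists of two circles, close to the $x_1$-axis and to the $x_2$-axis
respectively, and on each of them the corresponding expression is regular at
$\eps=0$. This accounts for the cancellation of two summands found by
computation in the proof in \cite{EG2}.
\end{example}

\section{The quadratic forms as integrals over the link}

We conclude by describing the objects of \cite{EG2} in these terms. Let
$R(\varphi)$ be the value at $\eps=0$ of the extension of $R_\varphi$. Let
$I_{V;\omega}\subset\calO_{\CC^n,0}$ be the ideal generated by $f_1,\dots,f_k$
and the maximal minors of $G(x,0)$.

\begin{corollary}
One has
\begin{equation}\label{R}
R(\varphi)=\int_{L_0}\varphi(x,0)\,K_0(X_0).
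\end{equation}
For given $f$, this number depends only on the restrictions of $\varphi(x,0)$
and $\omega$ to $V\setminus\{0\}$, and not on the deformation. The linear
function $R$ on $\calO_{\CC^n,0}$ is zero on $I_{V;\omega}$.
\end{corollary}

\begin{proof}
Formula (\ref{R}) is Theorem~\ref{Thm1} at $\eps=0$, and its right-hand side
involves only the data named. For the last assertion we argue as in
\cite{EG2}. Write an element of $I_{V;\omega}$ in terms of the generators, and
replace $f$ by $f_\eps$ and $G(x,0)$ by $G(x,\eps)$. The resulting function
$\varphi(x,\eps)$ vanishes at all the points $P_i$, so $R_\varphi\equiv0$.
\end{proof}

Thus $Q^{\calA}_{V;\omega}(\varphi,\psi)=R(\varphi\psi)$ is a well-defined
quadratic form on the algebra $\calO_{\CC^n,0}/I_{V;\omega}$, and it is given
by the integral (\ref{R}).

For a germ $\eta$ of a holomorphic $m$-form on $(\CC^n,0)$, define the function
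$\Lambda\eta$ by
$df_1\wedge\dots\wedge df_k\wedge\eta=\Lambda\eta\;dx_1\wedge\dots\wedge dx_n$.
If $\eta$ is a multiple of $f_i$, $df_i$ or $\omega$, then
$\Lambda\eta\in I_{V;\omega}$. Hence the second form of \cite{EG2},
$Q^\Omega_{V;\omega}(\eta_1,\eta_2)=R(\Lambda\eta_1\cdot\Lambda\eta_2)$, is
well defined on the module $\Omega^m_{V,0}/\omega\wedge\Omega^{m-1}_{V,0}$. On
$V\setminus\{0\}$ one has $\eta=(\Lambda\eta)\,\sigma_0$. Writing
$\eta_l=h_l\,dy$ in local coordinates there, we get from (\ref{K}) and
(\ref{R})
$$
Q^\Omega_{V;\omega}(\eta_1,\eta_2)
=c_m\int_{L_0}h_1h_2\,\det(X_0,dX_0,\dots,dX_0)\wedge dy.
$$
Neither a deformation nor a choice of equations of $V$ enters this expression.

\end{document}
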